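\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newcommand{\pf}{\noindent{\bfseries Proof:}\quad}
\newcommand{\epf}{\quad$\square$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tens}{\otimes}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\hn}{\hat\nabla}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CYB}{CYB}

\title[Compact classical limits]{The Compact Classical Limits of Noncommutative Riemannian Geometry}
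\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all compact Riemannian manifolds, together with their Poisson structures, that are classical limits of noncommutative Riemannian geometries in the sense of Beggs and Majid. No symmetry is assumed. The universal cover has to be a warped product with compact Hermitian symmetric fibres, and the Poisson structure has to be the Bruhat--Poisson structure of the fibres plus a term built from commuting Killing fields. This settles in every dimension a problem which Hawkins solved for surfaces and for divergence free Poisson structures. Conversely, we quantise each of these manifolds to all orders, with a unique Levi-Civita connection. It is $*$-preserving and its operator $\sigma$ obeys the braid relations. In particular, if the manifold is simply connected and the Poisson structure is nondegenerate at one point, then the only possibilities are the limits of the irreducible quantum flag manifolds, their products and their torus twists.
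\end{abstract}

\maketitle

\section{Introduction}

Our subject is the relation between noncommutative Riemannian geometry and the classical geometry that it deforms. We use the formalism of Beggs and Majid \cite{BM,BMbook}. There the forms are a differential graded $*$-algebra, a metric is a Hermitian structure on the bimodule of 1-forms, and a Levi-Civita connection should be a torsion free bimodule connection which respects the metric and the star operation. These conditions are nonlinear and overdetermined. They were analysed by computer in \cite{BM} for a few examples, and the authors pointed to the need for general results. Two questions are basic. Which Riemannian manifolds can be deformed in this way, and can the Levi-Civita connection be deformed with them?

Most later existence theorems begin with a given noncommutative space. Levi-Civita connections were found by Matassa \cite{Mat} on quantum projective spaces, by Bhowmick, Ghosh, Krutov and \'O Buachalla \cite{BGKO} for the Heckenberger--Kolb calculi \cite{HK} on all irreducible quantum flag manifolds, and by Mesland and Rennie \cite{MR} on the $\theta$-deformations of \cite{Ri,CL}. Starting instead from a classical manifold, Beggs and Majid \cite{BMpr} developed the theory to first order in the deformation parameter. They found an obstruction to metric compatibility and left the higher orders open. That only special metrics can be quantised is a recurring theme in the applications \cite{Ma26}.

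The closest earlier work is that of Hawkins \cite{Ha1,Ha2}; see also \cite{BMsemi,BS}. He showed that a deformation of the forms and the metric forces a certain contravariant connection to have zero curvature and zero `metacurvature'. On a compact manifold, assuming also that the Poisson bivector is divergence free, he proved that the bivector is built locally from commuting Killing fields. This assumption excludes the quantum sphere and the other quantum flag manifolds. Hawkins proposed dropping it, and solved the resulting problem in dimension two, where he found the flat torus and the standard Podle\'s sphere \cite[Theorem 3.1]{Ha2}.

We solve that problem in all dimensions and prove the converse to all orders; see Theorem~\ref{main}. A compact Riemannian manifold with a Poisson structure can be quantised exactly when it is assembled from irreducible flag manifolds, with their Bruhat--Poisson structures, by forming a warped product, twisting by commuting Killing fields and taking a quotient. Thus the symmetric spaces and the Drinfeld--Jimbo $r$-matrix are consequences of the axioms. Moreover, whenever there is a quantisation, there is one whose Levi-Civita connection has all the properties sought in \cite{BM}: it is torsion free, metric preserving and $*$-preserving, and $\sigma$ obeys the braid relations. We work with formal deformations, so the calculi have classical dimension. We classify the classical limits and quantise each one, but do not classify all quantisations with a given limit.

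Section 2 states the theorem and introduces a tensor $t$ which measures how far a bivector is from being built out of Killing fields. In Section 3 we show that on a compact classical limit $t$ is, up to a complex structure, the curvature of a Hermitian symmetric space, and that this space splits off from the universal cover. Section 4 reduces what remains to the modified classical Yang--Baxter equation and solves it. Section 5 constructs the quantisations, and Section 6 gives examples.

\section{Classical limits, contravariant connections and Killing fields}

Manifolds are smooth, connected and without boundary. By \emph{Koszul's lemma} we mean the fact that a tensor which is symmetric in one pair of indices and skew in an overlapping pair is zero.

\subsection{Quantisations and their connections}

Let $\Omega$ be a differential graded $*$-algebra with $\Omega^0=A$. A Hermitian structure on $\Omega^1$ is a bimodule isomorphism from $\overline{\Omega^1}$ to the dual of $\Omega^1$ whose inner product is Hermitian \cite[Definition 3.1.1]{BM}. It gives a bimodule map $(\ ,\ ):\Omega^1\tens_A\Omega^1\to A$ by $(\xi,\eta)=\ip{\xi,\overline{\eta^*}}$. For $\Omega^1$ finitely generated projective, it is equivalent to give the inverse of this pairing. This is a nondegenerate element $\hat g\in\Omega^1\tens_A\Omega^1$ which commutes with $A$ and is fixed by $\dagger:\xi\tens\eta\mapsto\eta^*\tens\xi^*$.

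\begin{defin}
Let $(M,g)$ be a compact Riemannian manifold with a real bivector field $\pi$. A quantisation of $(M,g,\pi)$ is a differential graded $*$-algebra structure over $\C[[\hbar]]$ on $\Omega(M,\C)[[\hbar]]$, where $\hbar^*=\hbar$, together with a Hermitian structure $\hat g$ on the 1-forms. These must reduce modulo $\hbar$ to the de Rham algebra and to $g$, and for functions we require $[f,h]=\ii\hbar\,\pi(\extd f,\extd h)+O(\hbar^2)$.
\end{defin}

Since idempotents lift modulo $\hbar$, the forms of each degree are then finitely generated projective on either side, and a module map between their tensor products is invertible if it is so modulo $\hbar$.

A bimodule connection is a left connection $\hn:\Omega^1\to\Omega^1\tens_A\Omega^1$ such that $\hn(\xi f)=(\hn\xi)f+\sigma(\xi\tens\extd f)$ for a bimodule map $\sigma$. In a quantisation $\sigma$ is the flip modulo $\hbar$, so it is invertible. We call $\hn$ \emph{Levi-Civita} if
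\[
\wedge\hn=\extd,\qquad \hn\hat g:=\big(\hn\tens\id+(\sigma\tens\id)(\id\tens\hn)\big)\hat g=0 .
\]

\begin{propos}\label{unique}
A quantisation has at most one Levi-Civita connection, and this is $*$-preserving, i.e.\ $\hn=\dagger\,\sigma^{-1}\hn\,*$.
\end{propos}
\pf If two such connections differ by $\hbar^n\delta$, then their maps $\sigma$ differ on $\xi\tens\extd f$ by $\hbar^n(\delta(\xi f)-\delta(\xi)f)=O(\hbar^{n+1})$. So modulo $\hbar$ the tensor $\delta$ has the symmetries of a difference of classical torsion free metric connections, and it vanishes by Koszul's lemma. Uniqueness follows by induction on $n$.

By \cite[Theorem 2.4.2]{BM}, $\dagger\sigma^{-1}\hn*$ is a bimodule connection, and this conjugation respects tensor products. Hence it preserves $\hat g^\dagger=\hat g$. It is torsion free because $\wedge\sigma=-\wedge$ by \cite[Proposition 2.2.2]{BM} and $\wedge\dagger=-*\wedge$. It therefore equals $\hn$.\epf

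In particular $\hn$ is $*$-compatible and preserves the Hermitian structure in the sense of \cite[Sections 3.3, 3.4]{BM}. The first order version of this proposition is in \cite{BMpr}.

\subsection{Standard structures}

Let $X=X_1\times\dots\times X_m$, $m\ge0$, be a product of irreducible Hermitian symmetric spaces of compact type, with complex structure $J$. Let $g_i$ be the metric on $X_i$ normalised by the Killing form, and let $\fr k=\bigoplus\fr k_i$ be the Lie algebra of Killing fields. We use the same symbol for a tensor in vector fields and for the tensor field that it induces. Let $C_i\in S^2\fr k_i$ be the invariant element inducing $g_i^{-1}$. For constants $c_i>0$ put
\[
C=\sum c_iC_i,\qquad \phi=(J\tens\id)C .
\]
On each factor $\phi$ induces a multiple of the inverse K\"ahler form. We use $C$ to identify $\fr k^*$ with $\fr k$. Given a maximal abelian subalgebra $\fr t\subset\fr k$ and a triangular decomposition $\fr k_\C=\fr n_-\oplus\fr t_\C\oplus\fr n_+$, let $r_0\in\Lambda^2\fr k$ be the element for which $x\mapsto(x\tens\id)r_0$ is $\pm\ii$ on $\fr n_\pm$ and zero on $\fr t$. Then $C+\ii r_0$ is the Drinfeld--Jimbo $r$-matrix, and $\phi+r_0$ is the Bruhat--Poisson structure of $X$; see \cite{LW,KRR}.

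\begin{defin}\label{standard}
We call $(M,g,\pi)$ standard if its universal cover has the form
\[
\widetilde M=X\times N,\qquad g=\sum_{i=1}^m f_i^2\,g_i+g_N,\qquad \pi=\phi+r_0+\theta,\qquad \theta\in\Lambda^2(\fr t\oplus\fr a).
\]
Here $(N,g_N)$ is a Riemannian manifold, the $f_i$ are positive functions on $N$, and $\fr a$ is an abelian Lie algebra of Killing fields of $N$ preserving the $f_i$. Each deck transformation is to be a product of a holomorphic isometry of $X$ and an isometry of $N$, and to preserve $C$, $r_0$ and $\theta$.
\end{defin}

\begin{theorem}\label{main}
For a compact Riemannian manifold $(M,g)$ with a bivector field $\pi$, the following are equivalent.

\noindent{\rm a)} $(M,g,\pi)$ has a quantisation.

\noindent{\rm b)} The bracket $\{f,h\}=\pi(\extd f,\extd h)$ extends to a graded Poisson bracket of degree zero on $\Omega(M)$, of which $\extd$ is a derivation, such that
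$\{f,\ip{\alpha,\beta}\}=\ip{\{f,\alpha\},\beta}+\ip{\alpha,\{f,\beta\}}$ for all 1-forms $\alpha,\beta$.

\noindent{\rm c)} $(M,g,\pi)$ is standard.

\noindent{\rm d)} $(M,g,\pi)$ has a quantisation with $\wedge\hat g=0$ and with a Levi-Civita connection, necessarily unique and $*$-preserving, whose $\sigma$ obeys the braid relations.
\end{theorem}
\pf Clearly d) implies a). Given a), the graded commutator divided by $\ii\hbar$ reduces modulo $\hbar$ to a real graded Poisson bracket, of which $\extd$ is a derivation. As $(\ ,\ )$ is a bimodule map on the tensor product over $A$, we have $[f,(\alpha,\beta)]=([f,\alpha],\beta)+(\alpha,[f,\beta])$. This gives b). We prove that b) implies c) in Sections 3 and 4, and that c) implies d) in Section 5.\epf

By \cite[Theorem 2.3]{Ha2}, condition b) says that $\pi$ is Poisson and that its metric contravariant connection has zero curvature and metacurvature.

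\subsection{Contravariant connections and Killing transport}\label{kill}

In this subsection $\pi$ is any bivector, not necessarily Poisson, on any Riemannian manifold. We identify vectors with covectors and write $\ip{\pi a,b}=\pi(a,b)=\pi_{ab}$. The classical Levi-Civita connection is $\nabla$, with $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ and $R_{xyab}=\ip{R(x,y)a,b}$. Other tensors with values in endomorphisms are written in the same way, and a repeated index $e$ is summed over an orthonormal frame.

Let $\CK=TM\oplus\fr{so}(TM)$. We regard its section $(v,\Lambda)$ as the derivation $\nabla_v+\Lambda$ of the tensor algebra. These are all the derivations which preserve type, commute with contractions and kill $g$. Kostant's connection \cite{Ko} on $\CK$ is
\[
\tn_x\delta=[\nabla_x,\delta]+\nabla_{\delta x},\qquad\text{that is,}\qquad \tn_x(v,\Lambda)=\big(\nabla_xv+\Lambda x,\ \nabla_x\Lambda+R(x,v)\big).
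\]
Its parallel sections are the Lie derivatives $L_Z$ along Killing fields. In particular, independent Killing fields give elements of $\CK$ which are independent at every point. By the two Bianchi identities, its curvature sends $\delta$ to $-(\delta R)(x,y)$.

The metric contravariant connection is the bundle map $a\mapsto D_a=\nabla_{\pi a}+S_a\in\CK$ for which $\extd\{f,h\}=D_f\extd h-D_h\extd f$, where $D_f$ means $D_{\extd f}$. The condition reads $\nabla_c\pi_{ab}=S_{abc}-S_{bac}$. It has a unique solution $S$, which is linear in $\pi$. For a tensor $\tau$ we write $D\tau$ for the tensor $a\mapsto D_a\tau$.

If $r=\sum Y_k\tens Z_k$ is a skew tensor in Killing fields, then the connection of the induced bivector is $D_f=\sum Y_k(f)L_{Z_k}$. Taking the $Z_k$ independent, we see that $r$ is determined by the bivector that it induces.

Now put $\rho_{xa}=(\tn_xD)_a=[\nabla_x,D_a]+\nabla_{D_ax}-D_{\nabla_xa}$. Explicitly,
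\begin{gather}
\rho_{xa}=(S_{exa}\,e,\ s_{xa}),\qquad s_{xa}=(\nabla_xS)_a+R(x,\pi a),\label{rho}\\
\rho_{xa}\tau=(\nabla_xD\tau)(a)-(D_a\nabla\tau)(x).\label{rhotau}
\end{gather}
The vector part of $\rho_{xa}$ is skew in $x,a$. Hence
\[
t(x,a)=\tfrac12(\rho_{xa}+\rho_{ax})
\]
is a skew endomorphism of $TM$. We write $s=t+s'$, with $s'_{xa}$ skew in $x,a$.

\begin{lemma}\label{bianchi}
If $DR=0$, then $s'_{abcd}=-s'_{cdab}$ and
\begin{gather}
\tn_x\rho_{ya}=\tn_xt_{ya}+\tn_yt_{xa}-\tn_at_{xy}+R_{yaxe}D_e,\label{prolong}\\
t_{abcd}+t_{acdb}+t_{adbc}=0,\label{B1}\\
\nabla_yt_{xacd}-\nabla_at_{xycd}+\nabla_ct_{xdya}-\nabla_dt_{xcya}=0.\label{B2}
\end{gather}
\end{lemma}
\pf The curvature of $\tn$ kills each $D_a$, so $\tn_x\rho_{ya}-\tn_y\rho_{xa}=-R_{xyae}D_e$. Thus the two sides of (\ref{prolong}) have the same skew part in $x,y$. They also have the same symmetric part in $y,a$, so they agree by Koszul's lemma.

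The $b$ component of the vector part of (\ref{prolong}) is
\[
\nabla_xS_{bya}+s_{yaxb}=t_{yaxb}+t_{xayb}-t_{xyab}+R_{yaxe}\pi_{eb}.
\]
By (\ref{rho}) this says that $s'_{xbya}+s'_{yaxb}=-(t_{xbya}+t_{xyab}+t_{xaby})$. The left side is skew in $x,b$ and the right side is skew in $b,y,a$, so both are totally skew. But $t$ has no totally skew part, so both sides vanish.

The endomorphism part of (\ref{prolong}) is
\[
\nabla_xs'_{yacd}=\nabla_yt_{xacd}-\nabla_at_{xycd}+R_{xeya}S_{ecd}-R_{xecd}S_{eya}.
\]
Adding the same equation with the pairs $ya$ and $cd$ exchanged gives (\ref{B2}).\epf

\begin{lemma}\label{tzero}
Suppose that $M$ is simply connected, $t=0$ and $DR=D\nabla R=0$. Then $\pi$ is induced by a skew tensor $r$ in Killing fields which preserve every tensor $\tau$ with $D\tau=D\nabla\tau=0$. At each point the components of $r$ in $\CK\tens\CK$ are, up to sign, $\pi$, $S$ and $s$.
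\end{lemma}
\pf We have $\tn_xD_a=\rho_{xa}$ and $\tn_x\rho_{ya}=R_{yaxe}D_e$. Along any curve this is a linear differential system with scalar coefficients for the sections $D_a,\rho_{ya}$. Their span is therefore a $\tn$-parallel subbundle of $\CK$. By (\ref{rhotau}) it kills every $\tau$ as in the statement. In particular it kills $R$, so it is flat and has a basis $L_{Z_k}$ with $Z_k$ Killing.

Write $D_a=\sum\ip{a,Y_k}L_{Z_k}$. Then $\rho_{xa}=\sum\ip{a,\nabla_xY_k}L_{Z_k}$, and $t=0$ says that the $Y_k$ are Killing. As $L_Y=(Y,-\nabla Y)$, the four blocks of $r=\sum Y_k\tens Z_k$ are $\pi_{ab}$, $S_{acd}$, $-S_{bxa}$ and $-s_{xacd}$. So $r$ is skew by Lemma~\ref{bianchi}.\epf

\section{Riemannian geometry of a compact classical limit}

In this section and the next, $M$ is compact and condition b) holds. The map $\alpha\mapsto\{f,\alpha\}$ on 1-forms is a derivation in $f$, and it is metric and torsion free. So $\{f,\cdot\}=D_f$ on forms, and the Jacobi identity gives $[D_f,D_h]=D_{\{f,h\}}$.

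\subsection{Parallel tensors}

Let $\CP$ be the set of tensor fields $\tau$ with $D\tau=0$. It contains $g$ and is closed under tensor products and contractions. We show that it also contains $t$ and $R$ and is closed under $\nabla$. The idea of obtaining such statements from the constancy of bounded polynomials is due to Hawkins \cite{Ha2}.

\begin{lemma}\label{liouville}
If $D^k\tau=0$ for some $k\ge1$, then $D\tau=0$.
\end{lemma}
\pf It is enough to treat $k=2$. Consider curves $(p,a)$ in $TM$ with $\dot p=\pi a$ and $(\nabla_{\dot p}+S_a)a=0$. Since $|a|$ is constant, they exist for all time, for any initial value. Now $\nabla_{\dot p}+S_a$ is a metric connection along the curve, for which the first two derivatives of $\tau$ are $D_a\tau$ and $(D^2\tau)(a,a)=0$. In a parallel orthonormal frame $\tau$ is thus a bounded affine function of time, so $D_a\tau=0$.\epf

\begin{propos}\label{closed}
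We have $\nabla\CP\subset\CP$ and $t\in\CP$. Every $t(a,b)$ annihilates every tensor in $\CP$.
\end{propos}
\pf For a 1-form $\alpha$ define a $\CK$-valued 1-form by $B_\alpha(x)=\rho_{x\alpha}+D_\beta$, where $\beta(v)=(\nabla_v\alpha)(x)$. By the definition of $\rho$ and the symmetry of Hessians,
\begin{equation}\label{Bdef}
B_{\extd f}\tau=\nabla D_f\tau-D_f\nabla\tau,\qquad B_{f\alpha}\tau=fB_\alpha\tau+\alpha\tens D_f\tau .
\end{equation}
Comparing with the Leibniz rules for the bracket, we get $B_\alpha h=\{\alpha,h\}$ for functions $h$ and $\wedge B_\alpha\gamma=\{\alpha,\gamma\}$ for 1-forms $\gamma$.

Consider the $\CK$-valued 1-form $W=D_fB_\alpha-B_\alpha D_f-B_{D_f\alpha}$. By the Jacobi identity $Wh=0$ and $\wedge W\gamma=0$. The first equation says that each $W(x)$ is a skew endomorphism, and the second that $\ip{W(x)\gamma,y}$ is symmetric in $x,y$. By Koszul's lemma $W=0$, so
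\begin{equation}\label{M}
D_fB_\alpha\tau=B_\alpha D_f\tau+B_{D_f\alpha}\tau
\end{equation}
for all tensors $\tau$.

If $\tau\in\CP$, then $B_\alpha\tau=-D_\alpha\nabla\tau$, and (\ref{M}) becomes $D^2\nabla\tau=0$. By Lemma~\ref{liouville}, $\nabla\tau\in\CP$. Then (\ref{rhotau}) gives $\rho_{ab}\tau=0$, and so $t(a,b)\tau=0$. Finally,
\[
2t(\alpha,\gamma)=B_\alpha(\gamma)+B_\gamma(\alpha)-D_{\ip{\alpha,\gamma}} .
\]
Using (\ref{M}) and $[D_f,D_h]=D_{\{f,h\}}$, we obtain $[D_f,t(\alpha,\gamma)]=t(D_f\alpha,\gamma)+t(\alpha,D_f\gamma)$, that is, $Dt=0$.\epf

\begin{propos}\label{curv}
We have $R\in\CP$.
\end{propos}
\pf We work with operators on $\Omega(M,TM)$ and their graded commutators. Forms act by left multiplication, and $\extd^\nabla$ is the covariant exterior derivative, whose square is $R$. Extend $B_\alpha$ from vector fields to an operator of degree one by requiring $[B_\alpha,\eta]=\{\alpha,\eta\}$ for all forms $\eta$. For 2-forms put $B_{\alpha\wedge\gamma}=\alpha B_\gamma-\gamma B_\alpha$. This is well defined by (\ref{Bdef}), and $B_{f\omega}=fB_\omega+\omega D_f$ in both degrees. We claim that, for $\omega$ of degree one or two,
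\[
[D_f,B_\omega]=B_{\{f,\omega\}},\qquad [\extd^\nabla,D_f]=B_{\extd f},\qquad [\extd^\nabla,B_\alpha]=B_{\extd\alpha}-D_\alpha R .
\]
In the first identity for 1-forms, and in the second, both sides have the same commutators with forms, and they agree on vector fields by (\ref{M}) and (\ref{Bdef}). The first identity for 2-forms follows from the definition. The third holds for $\alpha=\extd f$, since $[\extd^\nabla,[\extd^\nabla,D_f]]=[R,D_f]$. When $\alpha$ is replaced by $f\alpha$, both of its sides are multiplied by $f$ and acquire the term $\extd f\,B_\alpha-\alpha B_{\extd f}+\extd\alpha\,D_f$. This proves the claim.

Put $Q(\gamma,\alpha)=[B_\gamma,B_\alpha]-B_{\{\gamma,\alpha\}}$. The commutator of $\extd^\nabla$ with the first identity is
\[
[B_{\extd f},B_\alpha]+B_{\{f,\extd\alpha\}}-D_fD_\alpha R=B_{\extd\{f,\alpha\}}-D_{D_f\alpha}R ,
\]
so $Q(\extd f,\alpha)=(D^2R)(\extd f,\alpha)$. Also
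\[
Q(f\gamma,\alpha)-fQ(\gamma,\alpha)=\gamma\big([D_f,B_\alpha]-B_{\{f,\alpha\}}\big)=0 .
\]
Hence $Q=D^2R$. By the first identity and the Jacobi identity, $[D_f,Q(\gamma,\alpha)]=Q(D_f\gamma,\alpha)+Q(\gamma,D_f\alpha)$. Thus $D^3R=0$, and Lemma~\ref{liouville} applies.\epf

\subsection{The tensor $t$ at a point}

We now know that $t$ obeys (\ref{B1}) and (\ref{B2}) and is annihilated by its own values. The next lemma is the source of the complex structures.

\begin{lemma}\label{algebra}
Let $V$ be a Euclidean space. Let $t:S^2V\to\fr{so}(V)$ obey (\ref{B1}) and be invariant under its image $\fr h$. Put $u=\sum_e t(e,e)$.

\noindent{\rm 1)} If $t\ne0$, then $u\neq0$.

\noindent{\rm 2)} There is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_m$, unique up to the order of $V_1,\dots,V_m$, such that $t=\sum_{i\ge1} t_i$ with $t_i\ne0$ a tensor on $V_i$ whose image $\fr h_i$ acts irreducibly on $V_i$. We have $\fr h=\bigoplus\fr h_i$ and $u=\sum\lambda_iJ_i$, where $\lambda_i>0$ and $J_i$ is an orthogonal complex structure on $V_i$ spanning the centre of $\fr h_i$.
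\end{lemma}
\pf By invariance $\fr h$ is a Lie algebra. Choose a basis $h_k$ of it with $\tr(h_kh_l)=-2\delta_{kl}$, and write $t(a,b)=\sum\ip{p_ka,b}h_k$ with $p_k$ symmetric. The structure constants in $[h_k,h_l]=\sum f_{kln}h_n$ are totally skew, and invariance gives $[h_k,p_l]=\sum f_{kln}p_n$. Put $w=\sum h_kp_k$.

Tracing (\ref{B1}) over $a,b$ gives $u=w-w^T$. Putting $d=h_lc$ in (\ref{B1}) and tracing over $c$ gives $\sum_kh_kh_lp_k=-p_l$. We multiply this by $p_l$, take the trace and sum over $l$. Since $\tr(h_kp_np_l)=\frac12\tr([h_k,p_n]p_l)$, we get
\[
-\sum_l\tr(p_l^2)=\tr(w^2)+\sum_{k,l,n}f_{lkn}\tr(h_kp_np_l)=\tr(w^2)+\frac12\sum_{k,n}\tr\big([h_k,p_n]^2\big).
\]
The operators $p_l$ and $[h_k,p_n]$ are symmetric. So if $t\ne0$, then $\tr(w^2)<0$ and $w$ is not symmetric. This proves 1).

For 2), let $V_0$ be the subspace killed by $\fr h$, and split its orthogonal complement into orthogonal irreducibles $V_i$. Then $t_{abcd}=0$ unless $c,d$ lie in the same $V_i$ with $i\ge1$. In that case (\ref{B1}) shows that it vanishes for $b\perp V_i$, and by symmetry for $a\perp V_i$. So $t$ and $\fr h$ split. The $V_i$ are then inequivalent, which gives uniqueness. By 1), $u|_{V_i}$ is a nonzero element of $\fr h_i$, and it is central by invariance. By Schur's lemma its square is a negative scalar, and the commutant of $\fr h_i$ on $V_i$ is $\R+\R J_i$.\epf

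We write $P_i$ for the projection onto $V_i$ and extend $J_i$ by zero. The one-parameter group of $J_i$ contains the reflection $\id-2P_i$. So an $\fr h$-invariant tensor, and in particular any tensor in $\CP$, has no component with an odd number of indices in $V_i$, for $i\ge1$. We refer to this as \emph{parity}.

\subsection{The warped product}

\begin{propos}\label{adapted}
After passing to a finite cover of $M$, the $P_i$ and $J_i$ are smooth tensors in $\CP$ and the $\lambda_i$ are constant. The connection $\nabla^0=\sum_{i\ge0}P_i\nabla P_i$ preserves $t$. There are 1-forms $\nu_i\in\CP$, lying in $V_0$, with
\begin{equation}\label{umbilic}
\nabla_vw=\nabla^0_vw+\sum_{i\ge1}\big(\nu_i(w)P_iv-\ip{P_iv,w}\nu_i\big).
\end{equation}
\end{propos}
\pf Let $U$ be the open dense set on which the dimensions of $\fr h$ and of its centre are locally constant. There the centre is a smooth bundle. Near a point of $U$ take a section of it with value $\sum_j jJ_j$ at that point. The $P_i$ are spectral projections of its square, so they are locally smooth, and so are the $J_i$.

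For $a,b,c\in V_i$ with $i\geq1$, and a section $w$ of $V_i^\perp$, we have $(\nabla_vt)(a,b,c,w)=-t(a,b,c,\nabla_vw)$. The vectors $t(a,b)c$ span $V_i$, and $\nabla t\in\CP$. So the tensor $(v,w)\mapsto P_i\nabla_vw$ is $\fr h$-invariant. By parity it vanishes unless $v\in V_i$ and $w\in V_0$. For a section $z$ of $V_0$, the map $E:v\mapsto P_i\nabla_vz$ on $V_i$ commutes with $\fr h_i$, so $E=\nu_i(z)+\nu_i'(z)J_i$.

Now take $y=z$ and $x,a,c,d\in V_i$ in (\ref{B2}). This gives
\[
(\nabla_zt)(x,a,c,d)+t(x,Ea,c,d)-t(x,d,Ec,a)+t(x,c,Ed,a)=0 .
\]
By (\ref{B1}) the terms in $\nu_i(z)$ cancel. By (\ref{B1}) and the centrality of $J_i$, the terms in $\nu_i'(z)$ add up to $2\nu_i'(z)\,t(x,J_ia,c,d)$. This is skew in $x,a$ because $t$ is $J_i$-invariant, whereas $\nabla_zt$ is symmetric in $x,a$. Hence $\nu_i'=0$, which gives (\ref{umbilic}), and $\nabla_zt$ vanishes on $V_i$. For $v\perp V_0$, the tensor $\nabla_vt$ vanishes on $V_i$ by parity. Thus $\nabla^0t=0$ on $U$.

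Every orthogonally invariant polynomial in $t$ is therefore a smooth function on $M$ whose differential vanishes on a dense set, and so it is constant. Such polynomials separate the orbits of the orthogonal group. So $t$ has the same algebraic form at all points, $U=M$, and the $\lambda_i$ are constant.

The orderings of $V_1,\dots,V_m$ form a finite covering of $M$. We pass to a component of it, which is compact and inherits condition b). Write $D_a=\nabla^0_{\pi a}+S^0_a$. Then $S_a^0$ kills $t$, so its one-parameter group preserves each $V_i$, and also $u$. Thus $P_i,J_i\in\CP$. Finally $\nu_i\in\CP$, because it is obtained by contraction from $\nabla P_i$.\epf

We work on this finite cover until the end of Section 4.

\begin{propos}\label{warped}
We have $\widetilde M=X_1\times\dots\times X_m\times N$ and $g=\sum f_i^2g_i+g_N$, with $TX_i=V_i$, $TN=V_0$ and $\nu_i=\extd\log f_i$. Each $(X_i,g_i,J_i)$ is an irreducible Hermitian symmetric space which is not flat, and $f_i$ descends to a function in $\CP$.
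\end{propos}
\pf By (\ref{umbilic}) the connection $\nabla'=\nabla^0-\sum\nu_i\tens P_i$ is torsion free. It preserves each $V_i$ and each $J_i$. Let $R'$ be its curvature.

We first check that $\extd\nu_i(v,w)=0$. For $v,w\in V_i$ this holds because $V_i$ is integrable. For $v\in V_i$ and $w\perp V_i$ it holds by parity. For $v,w\perp V_i$, the first Bianchi identity shows that $R'(v,w)$ vanishes on $V_i$, while its trace there is $-\dim V_i\cdot\extd\nu_i(v,w)$.

So $\nu_i=\extd\log f_i$ on $\widetilde M$, and $\nabla'$ is the Levi-Civita connection of $g'=g|_{V_0}+\sum f_i^{-2}g|_{V_i}$. Since $\nu_i$ is bounded and lies in $V_0$, the function $\log f_i$ is bounded along any curve of finite $g'$-length. Such a curve has finite $g$-length, so $g'$ is complete. The de Rham decomposition theorem now gives the product, with $g'=\sum g_i+g_N$.

As $\nabla'-\nabla\in\CP$, both $R'$ and $\nabla'R'$ lie in $\CP$. By parity the curvature $R^i$ of $X_i$ is parallel, so $X_i$ is Hermitian symmetric. The algebra $\fr h_i$ preserves $R^i$ and hence the de Rham factors of $X_i$. So $X_i$ is flat or irreducible.

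Suppose that $X_i$ is flat. Since $\nabla-\nabla^0\in\CP$, we have $\rho_{xa}=[\nabla^0_x,D_a]+\nabla^0_{D_ax}-D_{\nabla_xa}$. The curvature of $\nabla^0$ is $R'$, because the $\nu_i$ are closed. As $\rho_{aa}$ has no vector part, it follows that
\[
t(a,a)=R'(a,\pi a)+[\nabla^0_a,S^0_a]-S^0_{\nabla_aa}.
\]
Put $\beta(a)=\tr(J_iS^0_a)$. As $R'$ vanishes on $V_i$, we get $\tr(J_it(a,a))=(\nabla_a\beta)(a)$. So the divergence of $\beta$ is the nonzero constant $\tr(J_iu)=-\lambda_i\dim V_i$. This is impossible on a compact manifold.

Finally, the $g$-norm of the $(1,3)$-tensor $R^i\in\CP$ is a nonzero constant times $f_i^{-2}$, which proves the last claim.\epf

\section{The Poisson structure and the Yang--Baxter equation}

Rescaling the $f_i$ by constants, we normalise $g_i$ by the Killing form. We define $\fr k_i$ and $C_i$ as in Section 2.2, although we do not yet know that the simple Lie algebra $\fr k_i$ is compact. The Killing fields of $\widetilde M$ which preserve all $P_i$ and $f_i$ form the Lie algebra $\fr g=\fr k\oplus\fr g_N$, where $\fr g_N$ consists of the Killing fields of $N$ preserving the $f_i$.

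We use the following standard facts \cite{He}. The values of $R^i$ at a point span the isotropy algebra $\fr l_i$, and this is the full stabiliser of $R^i$ in $\fr{so}(V_i)$. For a covector $\alpha$ at a point of $X_i$, the Killing field $\tilde\alpha=(\alpha\tens\id)C_i$ has value $g_i^{-1}\alpha$ and zero covariant derivative there. At that point
\begin{equation}\label{symm}
R^i(\tilde\alpha,\tilde\beta)=-L_{[\tilde\alpha,\tilde\beta]} .
\end{equation}

\subsection{Subtracting the K\"ahler bivector}

We write $\CYB(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$.

\begin{propos}\label{reduce}
After changing the signs of some $J_i$, there are constants $c_i>0$ and an element $r\in\Lambda^2\fr g$ with $\pi=\phi+r$ on $\widetilde M$. The adjoint orbit of $r$ is bounded, and
\begin{equation}\label{mcybe}
\CYB(r)=[C_{13},C_{23}] .
\end{equation}
\end{propos}
\pf Write $C_i=\sum e_k\tens e^k$ and $\phi_i=\sum J_ie_k\tens e^k$. The bivector $\phi_i$ is $\nabla'$-parallel, and
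\[
D^i_\alpha:=\sum\alpha(J_ie_k)L_{e^k}=\nabla'_{\phi_i\alpha}.
\]
The second expression shows that $D^i$ is torsion free, and the first shows that it kills both $g$ and $g'$. So it is the contravariant connection of $\phi_i$ for either metric. Its tensor $t$ for $g$ is
\[
t^i(x,x)=\tfrac12\sum(L_{J_ie_k}g)(x,x)\,L_{e^k}.
\]
Since $L_{J_ie_k}g=f_i^2L_{J_ie_k}g'$, this is $f_i^2$ times the corresponding tensor for $g'$, for which $S=0$. By (\ref{rho}) we conclude that
\[
t^i(a,b)=f_i^2R^i(J_ia,b).
\]

We compare this with the summand $t_i$ of $t$. Both obey (\ref{B1}). Both take values in $\fr l_i$, since $\fr h_i$ preserves $R^i$. Both are $\nabla^0$-parallel, and hence $\fr l_i$-invariant. So Lemma~\ref{algebra} applies to all their linear combinations. The trace $\sum t^i(e,e)$ is nonzero and commutes with $\fr h_i$, so it is a multiple of $J_i$. Part 1) of the lemma now gives $t_i=c_it^i$ with $c_i\ne0$. As both tensors are parallel, $c_i$ is constant. We choose the sign of $J_i$ so that $c_i>0$.

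By linearity, the bivector $\pi-\phi$ has connection $D-\sum c_iD^i$ and has $t=0$. This connection kills $R$, $P_i$, $f_i$ and their covariant derivatives, since these lie in $\CP$ and are $\fr k$-invariant. By Lemma~\ref{tzero}, $\pi-\phi=r\in\Lambda^2\fr g$. This bivector descends to the compact manifold $M$, so the norm of $r$ in $\CK\tens\CK$ is bounded on $\widetilde M$. For an isometry $\gamma$, the norm of $\gamma r$ at a fixed point $p$ is the norm of $r$ at $\gamma^{-1}p$. As $\widetilde M$ is complete, $\fr g$ integrates to a group of isometries, and so the orbit of $r$ is bounded.

Suppose that $\mathbf r=\sum Y_k\tens Z_k$ is any tensor in vector fields which induces a skew bivector, and that $D_f=\sum Y_k(f)L_{Z_k}$. Expanding, and using $\{h,Y_lf\}=-\{Y_lf,h\}$, gives
\[
[D_f,D_h]-D_{\{f,h\}}=(\extd f\tens\extd h\tens L)\CYB(\mathbf r).
\]
For $\mathbf r=\phi+r$ the left side vanishes. Since $\phi$ is $\fr g$-invariant and $r$ is skew, the mixed terms cancel in pairs, so $\CYB(\phi+r)=\CYB(\phi)+\CYB(r)$. For $\mathbf r=\phi$ the left side is $R'(\phi\,\extd f,\phi\,\extd h)$, which equals $-(\extd f\tens\extd h\tens L)[C_{13},C_{23}]$ by (\ref{symm}) and the $J$-invariance of $R'$. Hence every contraction of the third leg of $\CYB(r)-[C_{13},C_{23}]\in\Lambda^3\fr g$ induces the zero bivector. By Section~\ref{kill} each such contraction is zero.\epf

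\subsection{Bounded solutions}

We split $r=r_X+r_{XN}+r_N$ according to $\fr g=\fr k\oplus\fr g_N$. The description of $r_X$ below is the known classification of Poisson structures on compact groups \cite{LS}; we include a proof for the semisimple case. The statement about $r_N$ corresponds to Hawkins' theorem.

\begin{propos}\label{solve}
The Lie algebra $\fr k$ is compact. There are a triangular decomposition of $\fr k_\C$, determined by $r$ and $C$, and an abelian subalgebra $\fr a\subset\fr g_N$ such that $r=r_0+\theta$ with $\theta\in\Lambda^2(\fr t\oplus\fr a)$.
\end{propos}
\pf A group acts with relatively compact image on the span of a bounded orbit in a finite dimensional representation. So a noncompact $\fr k_i$ would fix $r$. The component of $r$ in $\Lambda^2\fr k_i$ would then vanish, contradicting (\ref{mcybe}). Thus $\fr k$ is compact and $C$ is positive definite.

For $x\in\fr k\cong\fr k^*$ write $(x\tens\id)r=Tx+\psi x$, with $Tx\in\fr k$ and $\psi x\in\fr g_N$. Evaluating two legs of (\ref{mcybe}) on $x,y$ gives
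\begin{equation}\label{opform}
[Tx,Ty]-T\big([Tx,y]+[x,Ty]\big)=[x,y],\qquad [\psi x,\psi y]=\psi\big([Tx,y]+[x,Ty]\big).
\end{equation}

\smallskip\noindent 1) \emph{The component $r_X$.} The operator $T$ is skew. If $Tx=\ii px$ and $Ty=\ii qy$ in $\fr k_\C$, then
\[
(p+q)\,T[x,y]=\ii(1+pq)[x,y].
\]
Let $\fr n$ be the eigenspace for $p=1$, and $\fr m$ the sum of those for $p\ne\pm1$. The equation shows that $\fr m+\fr n$ normalises $\fr n$. Label the eigenspaces in $\fr m$ by $\chi=(p-1)/(p+1)\in\R\setminus\{0,1\}$. Then the bracket multiplies labels, and it vanishes when their product is $1$.

Let $x\in\fr m$ be an eigenvector. Then $[x,\bar x]=0$, so $\mathrm{ad}\,x$ is semisimple. If its label is not $-1$, then $\mathrm{ad}\,x$ is also nilpotent on $\fr m$, so $[x,\fr m]=0$. Two vectors with label $-1$ commute as well. So $\fr m$ is abelian.

The algebra $\fr n=(\fr m+\fr n)^\perp$ is isotropic. The Cartan element of an $\fr{sl}_2$-triple has real eigenvalues and so is not isotropic. By Levi's theorem $\fr n$ is therefore solvable, and $\fr m+\fr n$ lies in a Borel subalgebra $\fr b$. Put $\fr t=\fr b\cap\fr k$ and $\fr n_+=\fr b^\perp$. Then $\fr n_+\subset\fr n$, which also shows that $\fr b$ is unique. Now $T=\pm\ii$ on $\fr n_\pm$, and $T$ preserves their orthogonal complement $\fr t_\C$. Thus $r_X\in r_0+\Lambda^2\fr t$.

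\smallskip\noindent 2) \emph{The component $r_N$.} It obeys $\CYB(r_N)=0$. So it is nondegenerate on a subalgebra $\fr a_0\subset\fr g_N$, and $\omega=r_N^{-1}$ is a 2-cocycle on $\fr a_0$ \cite{Dr0}. The orbit of $r_N$ under the adjoint group of $\fr a_0$ is bounded. Hence that group has determinant one, and by Cramer's rule the orbit of $\omega$ is bounded too. It therefore lies in a sphere for an invariant Euclidean norm on its span.

On the other hand, $y\cdot\omega=\extd(\iota_y\omega)$ for $y\in\fr a_0$, with $\extd$ the Chevalley--Eilenberg differential. As $\omega$ is nondegenerate, its orbit is open in the affine space $\omega+\extd\fr a_0^*$. This forces $\extd\fr a_0^*=0$, so $\fr a_0$ is abelian.

\smallskip\noindent 3) \emph{The component $r_{XN}$.} Each $\psi x$ has a bounded orbit under the group of $\fr g_N$. For regular $x\in\fr t$ and a positive root vector $e_\alpha$, equation (\ref{opform}) gives
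\[
[\psi x,\psi e_\alpha]=\big(\alpha(Tx)+\ii\alpha(x)\big)\psi e_\alpha .
\]
Roots are imaginary on $\fr t$, so this eigenvalue has nonzero real part. By boundedness $\psi e_\alpha=0$. Thus $\psi$ vanishes on $\fr t^\perp$, and $\fr a_1=\psi(\fr t)$ is abelian by (\ref{opform}).

The component of (\ref{mcybe}) in $\fr k\tens\fr g_N\tens\fr g_N$ now says that $\fr a_1$ fixes $r_N$. So $\fr a_1$ normalises $\fr a_0$. For $y\in\fr a_0$ and $z\in\fr a_1$, the curve $e^{\lambda\,\mathrm{ad}\,y}z=z+\lambda[y,z]$ is bounded, so $[y,z]=0$. We take $\fr a=\fr a_0+\fr a_1$.\epf

It remains to consider a deck transformation of the original manifold $M$. It preserves $g$ and $t$, so it preserves $V_0$ and permutes the other $V_i$. It is therefore a product map, and it carries each $X_i$ to some $X_j$ by a homothety, which is an isometry in our normalisation. It sends $J_i$ to $\pm J_j$ and $c_it^i$ to $c_jt^j$. As $c_i,c_j>0$, it is holomorphic on $X$ and $c_i=c_j$. So it preserves $C$ and $\phi$, hence $r$, and hence $r_0$ and $\theta$. This completes the proof that b) implies c).

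\section{$*$-Preserving Levi-Civita connections to all orders}

We now quantise a standard $(M,g,\pi)$, beginning with the fibre $X$. The construction combines several known ideas. A Drinfeld twist gives an associative product when the associator acts trivially \cite{DGM,LBS}. Holomorphic and antiholomorphic algebras can be joined by a braided tensor product, as in \cite{SV}. The connection on $X$ is a sum of Chern connections \cite{BMch}, as in \cite{BGKO}. We give proofs because we need smooth forms, and equivariance under deck transformations.

\subsection{A real equivariant twist}

Let $U=U(\fr k_\C)$, and let a bar denote the conjugation fixing $\fr k$ and $\hbar$. Let $U_\hbar$ be the Drinfeld--Jimbo Hopf algebra with classical $r$-matrix $C+\ii r_0$. We use the following theorem of Drinfeld \cite{Dr1,Dr2}. There is an element $\Phi$, the exponential of a Lie series with rational coefficients in $\hbar C_{12}$ and $\hbar C_{23}$, such that $\Phi_{321}=\Phi^{-1}$ and $(U[[\hbar]],\Delta,\Phi,e^{\hbar C})$ is a quasitriangular quasi-Hopf algebra. Further, there are an algebra isomorphism $\varphi:U_\hbar\to U[[\hbar]]$ and a counital $\CF\in U^{\tens2}[[\hbar]]$, both trivial modulo $\hbar$, with
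\begin{equation}\label{twist}
\begin{gathered}
(\varphi\tens\varphi)\Delta_\hbar\varphi^{-1}=\Delta_\CF:=\CF\Delta(\cdot)\CF^{-1},\\
(\id\tens\Delta)(\CF^{-1})\,\CF_{23}^{-1}=\Phi\,(\Delta\tens\id)(\CF^{-1})\,\CF_{12}^{-1}.
\end{gathered}
\end{equation}
For any such pair $(\varphi,\CF)$, the Hopf algebra $H=(U[[\hbar]],\Delta_\CF)$ is quasitriangular, with
\[
\CR=\CF_{21}e^{\hbar C}\CF^{-1}=1+\hbar(C+\ii r_0)+O(\hbar^2).
\]

\begin{lemma}\label{realtwist}
We can choose $\CF$ so that $\overline\CF=\CF_{21}$ and so that $\CF$ is invariant under all automorphisms of $\fr k$ preserving $C$ and $r_0$. Then also $\overline\CR=\CR_{21}$.
\end{lemma}
\pf These automorphisms are products of torus elements and diagram automorphisms, so they act on $U_\hbar$. Use generators with $\Delta_\hbar E_j=E_j\tens K_j^{1/2}+K_j^{-1/2}\tens E_j$, and likewise for $F_j$. Conjugation lifts to the antilinear algebra automorphism $\vartheta$ with $H_j\mapsto-H_j$ and $E_j\leftrightarrow-F_j$, which reverses the coproduct. As $\overline\Phi_{321}=\Phi^{-1}$, the map $(\varphi,\CF)\mapsto(\overline{\varphi\vartheta},\overline\CF_{21})$ preserves (\ref{twist}). It commutes with the automorphisms, so together they give an action of a compact group $\Sigma$ on the set of pairs. Also, any $v\in1+\hbar U[[\hbar]]$ with counit $1$ acts by $v\cdot(\varphi,\CF)=(v\varphi v^{-1},(v\tens v)\CF\Delta v^{-1})$.

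If two pairs $p',p$ agree modulo $\hbar^n$, there is a unique $x\in U$ with $p'\equiv(1+\hbar^nx)\cdot p$ modulo $\hbar^{n+1}$. Indeed, the leading difference of the isomorphisms is a derivation of $U$, which is inner by Whitehead's lemma. Once it is removed, the leading difference of the twists is an invariant 2-cocycle in the cobar complex of $U$. The second cohomology is $\Lambda^2\fr k_\C$, which has no invariants, so the cocycle is the coboundary of a central element. Uniqueness holds because a central primitive element is zero.

Suppose that $p$ is fixed by $\Sigma$ modulo $\hbar^n$, as is automatic for $n=1$. Taking $p'=\gamma p$ gives a continuous 1-cocycle $x_\gamma$ of $\Sigma$ in a finite dimensional real representation. By averaging, $x_\gamma=y-\gamma y$ for some $y$, and then $(1+\hbar^ny)\cdot p$ is fixed modulo $\hbar^{n+1}$. These corrections converge to a fixed pair.\epf

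\subsection{Hermitian symmetric spaces}

For $e\in\fr k_\C$, let $L^+_e$ and $L^-_e$ be the Lie derivatives along the $(1,0)$ and $(0,1)$ parts of $e$. These are commuting actions of $U$ on $\Omega(X,\C)$. They preserve bidegree and commute with $\partial$ and $\bar\partial$. On $\omega\tens\eta$, let legs $1,2$ act on $\omega$ by $L^+,L^-$, and let legs $3,4$ act on $\eta$ by $L^+,L^-$. Define
\begin{equation}\label{product}
\omega\bullet\eta=\wedge\big(\CF_{13}^{-1}\CF_{24}^{-1}\CR_{23}(\omega\tens\eta)\big).
\end{equation}

\begin{propos}\label{dga}
With the product $\bullet$, complex conjugation and the usual $\extd=\partial+\bar\partial$, the space $\Omega(X,\C)[[\hbar]]$ is a bigraded differential $*$-algebra. It is an $H$-module algebra under $(L^+\tens L^-)\Delta_\CF$, and its Poisson bivector is $\phi+r_0$.
\end{propos}
\pf Write $C=\sum e_k\tens e^k$. We claim that
\begin{equation}\label{null}
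\sum L^+_{e_k}\omega\wedge L^+_{e^k}\eta=0 .
\end{equation}
For a function $\omega=f$, the value of this sum at a point is $L^+_e\eta$ with $e=(\partial f\tens\id)C$. At that point $e$ has type $(0,1)$ and zero covariant derivative. So its $(1,0)$ part has zero 1-jet, and $L_e^+\eta$ vanishes there. The sum is a derivation in $\omega$ and is compatible with $\extd$, so the claim follows for all $\omega$.

By (\ref{null}), the triple wedge product of holomorphic forms is unchanged if we first apply $\Phi$. By (\ref{twist}), the product $\wedge\circ\CF^{-1}$ therefore makes the holomorphic forms on any open set into an associative $H$-module algebra. The same holds for antiholomorphic forms. Their graded braided tensor product \cite{Ma} is again an $H$-module algebra, and its product is (\ref{product}). Every finite jet of a smooth form is realised by a sum of products of holomorphic and antiholomorphic forms. So associativity and covariance hold for all smooth forms. The operators $\partial,\bar\partial$ are derivations because they commute with $L^\pm$.

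Conjugation exchanges $L^+$ and $L^-$. By Lemma~\ref{realtwist} it turns the operator in (\ref{product}) into $\CF_{42}^{-1}\CF_{31}^{-1}\CR_{41}$, which is the operator for the product in the opposite order. So we have a graded $*$-algebra. Finally, the coefficient of $\hbar$ in the commutator of functions is
\[
\ii\big((r_0)_{13}+(r_0)_{24}+(r_0)_{23}+(r_0)_{14}\big)+C_{23}-C_{14}.
\]
This is $\ii(r_0+\phi)$, since $\phi$ acts as $\ii(C_{14}-C_{23})$ by (\ref{null}) and its conjugate.\epf

From now on $\wedge$ denotes the deformed product, and tensor products are over the deformed algebra of functions.

\begin{propos}\label{fibre}
For this calculus there are central elements $\hat g_i=\hat g_i^\dagger$ deforming $g_i$ and a torsion free bimodule connection $(\hn,\sigma)$ with
\[
\wedge\hat g_i=0,\qquad\hn\hat g_i=0,\qquad\sigma\hat g_i=\hat g_i .
\]
The map $\sigma$ obeys the braid relations. All these data are invariant under the holomorphic isometries of $X$ preserving $C$ and $r_0$.
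\end{propos}
\pf The geodesic symmetries of $X$ lie in its connected isometry group. So there are no nonzero $\fr k$-invariant tensor fields of odd rank. We apply this repeatedly to the lowest order terms in $\hbar$ of $H$-invariant objects.

Let $\omega_i$ be the K\"ahler form of $X_i$ and put $\kappa_i=(L^+\tens L^-)(\CF)\,\omega_i$. This is an $H$-invariant real $(1,1)$-form. The map $f\mapsto[f,\kappa_i]$ is an equivariant derivation into 2-forms. Its lowest term would be an invariant tensor of rank three, so $\kappa_i$ is central.

The product gives bimodule isomorphisms from $\Omega^{1,0}\tens\Omega^{0,1}$ and from $\Omega^{0,1}\tens\Omega^{1,0}$ to $\Omega^{1,1}$. Let $g_i^+$ and $g_i^-$ be the respective preimages of $-\ii\kappa_i$ and $\ii\kappa_i$, and put $\hat g_i=g_i^++g_i^-$. These elements are central, invariant and fixed by $\dagger$, and $\wedge\hat g_i=0$. The sum $\sum\hat g_i$ is nondegenerate, since it is so modulo $\hbar$. Let $(\ ,\ )$ be its inverse.

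The map $\nabla^-=\wedge^{-1}\bar\partial:\Omega^{1,0}\to\Omega^{0,1}\tens\Omega^{1,0}$ is a bimodule connection for the calculus $(\Omega^{0,1},\bar\partial)$, with invertible $\sigma=-\wedge^{-1}\wedge$. The pairing identifies $\Omega^{0,1}$ with the dual of $\Omega^{1,0}$, with coevaluation $g^+=\sum g_i^+$. By \cite[Proposition 2.3.2]{BM}, $\Omega^{0,1}$ has a dual bimodule connection for the same calculus. It is
\[
\nabla^-\eta=(\Theta\tens\id)(\eta\tens_\C g^+),\qquad \Theta(\eta\tens_\C\xi)=\bar\partial(\eta,\xi)-\big((\ ,\ )\tens\id\big)(\eta\tens\sigma^{-1}\nabla^-\xi),
\]
so it is $H$-equivariant. Exchanging the roles of the two types gives a connection $\nabla^+$ on $\Omega^1$ for $(\Omega^{1,0},\partial)$. Then $\hn=\nabla^++\nabla^-$ is an equivariant bimodule connection, and its $\sigma$ exchanges $g_i^+$ and $g_i^-$.

The torsion and the difference $\hn\sigma-(\id\tens\sigma)\hn$ on $\Omega^1\tens\Omega^1$ are equivariant left module maps, and $\hn\hat g_i$ is invariant. Their lowest terms would be invariant tensors of ranks three, five and three. So all of them vanish. In particular $\sigma$ is a morphism of bimodules with connection. By \cite[Proposition 2.1.5]{BM} this gives $\sigma_{23}\sigma_{12}\sigma_{23}=\sigma_{12}\sigma_{23}\sigma_{12}$. The last assertion holds because no choices were made after that of $\CF$.\epf

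\subsection{Warping, twisting and descent}

In local bases, the maps just constructed are polydifferential operators at each order in $\hbar$. So they make sense with coefficients depending smoothly on a point of $N$, and identities between them can be checked on products of forms on $X$ and forms on $N$. We use (\ref{product}) on $X\times N$, working with sheaves. Forms pulled back from $N$ are graded central, and $\Omega^1$ is a direct sum of bimodules $\Omega^1_{X_i}$ and $\Omega^1_N$. Put
\[
\hat g=\sum f_i^2\hat g_i+g_N .
\]
This is central, nondegenerate and fixed by $\dagger$, and $\wedge\hat g=0$.

\begin{propos}
The metric $\hat g$ has a Levi-Civita connection whose $\sigma$ obeys the braid relations.
\end{propos}
\pf Let $\hn'$ be the product of the connection in Proposition~\ref{fibre} and the classical Levi-Civita connection of $N$. Its $\sigma$ is the flip whenever one argument is pulled back from $N$. This flip commutes with bimodule maps, so the braid relations still hold. The connection $\hn'$ is torsion free, and with $\nu_i=\extd\log f_i$ we have $\hn'\hat g=2\sum f_i^2\nu_i\tens\hat g_i$.

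Define a bimodule map by
\[
\alpha(\xi)=-\nu_i\tens\xi-\xi\tens\nu_i\quad(\xi\in\Omega^1_{X_i}),\qquad \alpha(\zeta)=\sum f_i^2(\zeta,\nu_i)\,\hat g_i\quad(\zeta\in\Omega^1_N).
\]
Since $\wedge\alpha=0$, the connection $\hn=\hn'+\alpha$ is torsion free, and it has the same $\sigma$. Let $w_i$ be $\hat g_i$ with $\nu_i$ inserted between its two legs. Then
\begin{align*}
(\alpha\tens\id)\hat g&=\sum f_i^2\big(-\nu_i\tens\hat g_i-w_i+\hat g_i\tens\nu_i\big),\\
(\sigma\tens\id)(\id\tens\alpha)\hat g&=\sum f_i^2\big(-\nu_i\tens\hat g_i-\sigma\hat g_i\tens\nu_i+w_i\big).
\end{align*}
As $\sigma\hat g_i=\hat g_i$, adding these to $\hn'\hat g$ gives $\hn\hat g=0$.\epf

The abelian Lie algebra $\fr t\oplus\fr a$ acts by Lie derivatives and preserves all of this structure. We can therefore twist once more, replacing the product by $\bullet\circ e^{\ii\hbar\theta/2}$; compare \cite{Ri,BMtw}. This adds $\theta$ to the Poisson bivector. Twisting is a monoidal equivalence on equivariant bimodules, with the old tensor product identified with the new one by $c=e^{-\ii\hbar\theta/2}$. So $c\hat g$, $c\hn$ and $c\sigma c^{-1}$ satisfy the same equations as before. Since $\theta$ is real and skew, complex conjugation is still a $*$-operation and $c$ commutes with $\dagger$.

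By Definition~\ref{standard} and Proposition~\ref{fibre}, the deck transformations preserve the resulting product, metric and connection. These are local, so they descend to $M$. This proves that c) implies d), and completes the proof of Theorem~\ref{main}.

\section{Examples: flag manifolds, spheres and quantum groups}

\subsection{Generically symplectic limits}

\begin{cor}
Suppose that $(M,g,\pi)$ is compact and has a quantisation, and that $\pi$ is nondegenerate at some point. Then $\widetilde M$ is the Riemannian product of a compact Hermitian symmetric space $X$ and a Euclidean space. If $M$ has finite fundamental group, then $M=X$ and $\pi$ is a Bruhat--Poisson structure plus an element of $\Lambda^2\fr t$.
\end{cor}
\pf The Killing fields in $\fr a$ must span the tangent space of $N$ at some point. The corresponding abelian group of isometries has an open orbit. This orbit is complete, so it is all of $N$. Hence $N$ is Euclidean and the $f_i$ are constant. If the fundamental group is finite, then $N$ is a point. A deck transformation is holomorphic and preserves the Borel subalgebra $\fr t_\C+\fr n_+$, so it fixes the unique point of $X$ fixed by that subalgebra. It is therefore trivial.\epf

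This characterises the classical limits of the geometries in \cite{HK,Mat,BGKO} without any hypothesis of covariance or of a complex structure.

\subsection{Low dimensions and Lie groups}

In dimension two, Theorem~\ref{main} returns Hawkins' torus and Podle\'s sphere. In dimension three, the only universal cover with $m>0$ is a warped product $S^2\times\R$. In dimension four the possibilities with $m>0$ are $\C P^2$ with its Fubini--Study metric, a product of two round spheres, and a warped product of the round $S^2$ over a surface.

\begin{cor}
Suppose that $(M,g,\pi)$ is compact and has a quantisation. Then $m=0$ if and only if $\pi$ is divergence free, and this always holds when the second homotopy group of $M$ is finite. In particular, the standard Poisson--Lie structure on a compact simple Lie group has no quantisation for any Riemannian metric.
\end{cor}
\pf The bivector $\phi$ is divergence free. The divergence of a skew tensor $\sum Y_k\tens Z_k$ in Killing fields is $\frac12\sum[Y_k,Z_k]$. This vanishes for $\theta$, while for $r_0$ it corresponds to a nonzero multiple of the sum of the positive roots. This proves the first claim. The second holds because each $X_i$ has second homotopy group $\mathbb Z$.

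A Lie group has trivial second homotopy group. A Poisson--Lie structure vanishes at the identity, and its divergence there is, up to sign, the trace of the adjoint representation of the dual Lie algebra. For the standard structure this trace is nonzero.\epf

Thus on spheres of dimension at least three, on Lie groups and on aspherical manifolds, every quantisable Poisson structure comes from commuting Killing fields of the universal cover. The metrics on $\C_q[SU_2]$ in \cite[Section 6]{BM} are consistent with this. The relation $e^0a=q^2ae^0$ of the 3D calculus shows that they are module maps on one side only. By the corollary, no other formal deformation of the forms and the metric can avoid this, whether covariant or not.

\end{document}
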